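\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools,xcolor,ytableau,hyperref}
\ytableausetup{boxsize=1.2em,centertableaux}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SPP}{\mathcal{SPP}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Span}{\operatorname{span}}

\title[Cyclic sieving for shifted double staircases]{Cyclic sieving and a Springer fiber \\ for the shifted double staircase}
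\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hopkins's conjecture that promotion of standard tableaux of shifted double staircase shape exhibits cyclic sieving, with a polynomial read off from the Hopkins--Lai product formula for plane partitions. The sieving and the product formula both come from one variety, a Springer fiber in an orthogonal Grassmannian. The plane partitions index a basis of its coordinate ring, which gives a representation-theoretic proof of the product formula, and promotion is rotation on a fiber of its Wronski map.
\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}

Sch\"utzenberger's \dfn{promotion} $\Pro$ acts on standard Young tableaux with $N$ boxes: delete the entry $1$, slide the hole out by jeu de taquin, lower every entry by one, and write $N$ in the hole. Rhoades~\cite{Rh} proved that for the $a\times b$ rectangle, the number of tableaux fixed by $\Pro^d$ is the value at $q=e^{2\pi\ii d/N}$ of
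\[ \prod_{j=1}^{N}(1-q^j) \Big/ \prod_{i=1}^{a}\prod_{j=1}^{b}(1-q^{i+j-1}). \]
This is an instance of the \dfn{cyclic sieving phenomenon}~\cite{RSW}. The exponents $i+j-1$ are also the numbers in MacMahon's formula $\prod_{i,j}\frac{m+i+j-1}{i+j-1}$ for plane partitions of the same shape with entries at most $m$.

In this paper we establish the same link for the \dfn{shifted double staircase}. Fix integers $0\le k\le n$ with $n\geq 1$, and set
\[ \lambda\coloneqq(n,n-1,\ldots,1)+(k,k-1,\ldots,1),\qquad N\coloneqq|\lambda|=\tbinom{n+1}{2}+\tbinom{k+1}{2}. \]
Write $\SYT(\lambda)$ for the set of standard tableaux of shifted shape $\lambda$, and $\SPP^m(\lambda)$ for the set of plane partitions of this shifted shape with entries in $\{0,\ldots,m\}$. Consider the $N$-element multiset
\[ A\coloneqq\{i+j-1: 1\le i\le j\le n\}\cup\{i+j: 1\le i\le j\le k\}. \]
Using lozenge tilings, Hopkins and Lai~\cite{HL} showed that
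\begin{equation}\label{eq:HL}
\#\SPP^m(\lambda)=\prod_{a\in A}\frac{m+a}{a}.
\end{equation}
Our main result was conjectured by Hopkins~\cite{Ho}.

\begin{thm}\label{thm:csp}
The expression
\[ X(q)\coloneqq\frac{(1-q)(1-q^2)\cdots(1-q^N)}{\prod_{a\in A}(1-q^a)} \]
is a polynomial with nonnegative integer coefficients, and for every integer $d$,
\[ \#\{T\in\SYT(\lambda):\Pro^d(T)=T\}=X(e^{2\pi\ii d/N}). \]
\end{thm}

\begin{figure}[ht]
\[
\begin{ytableau}1&2&4&6\\ \none&3&5\end{ytableau}
\;\xmapsto{\ \Pro\ }\;
\begin{ytableau}1&2&3&5\\ \none&4&6\end{ytableau}
\;\xmapsto{\ \Pro\ }\;
\begin{ytableau}1&2&4&6\\ \none&3&5\end{ytableau}
\]
\caption{A promotion orbit for $n=k=2$.}
\end{figure}

Haiman~\cite{Ha} proved that $\Pro^N$ is the identity on $\SYT(\lambda)$. The cases $k=n-1$ and $k=n$ of Theorem~\ref{thm:csp} are known: these shapes are shifted trapezoids, to which Rhoades's theorem transfers by a bijection of Haiman (see~\cite{PeS,Ho}). The case $k=0$ is within the scope of Purbhoo's work~\cite{Pu1,Pu2}, as he points out in~\cite[\S1.4]{Pu2}, and we claim no novelty there. The cases $1\le k\le n-2$ are new. The orbit structure can be made explicit.

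\begin{cor}\label{cor:orbits}
Suppose $k\le n-2$, and let $d$ be a positive divisor of $N$. Then $\Pro^{N/d}$ has a fixed point if and only if $d$ is odd and each of $n,k$ is congruent to $0$ or $-1$ modulo $d$. In that case it has $(N/d)!\big/\prod_{a\in A,\,d\mid a}(a/d)$ fixed points.
\end{cor}

For example, the $58344$ tableaux of shape $(7,5,3,2,1)$ form $10$ orbits of size $6$ and $3238$ orbits of size $18$.

Our proof is based on a projective variety that accounts for both~\eqref{eq:HL} and Theorem~\ref{thm:csp}. Let $r\coloneqq n+k$ and $z\coloneqq e^{\ii\theta}$, and consider the following $(2r+1)$-dimensional space of functions of $\theta$:
\[ V\coloneqq\Span\{z^j:|j|\le n\}\oplus\Span\{\theta z^j:1\le|j|\le k\}. \]
It carries a natural translation-invariant symmetric bilinear form, defined in Section~\ref{sec:Z}. Let $\OG(V)$ be the variety of $r$-dimensional isotropic subspaces, in its spinor embedding, and set
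\[ Z\coloneqq\{L\in\OG(V): L\text{ is invariant under }\theta\mapsto\theta+2\pi\}, \]
with its reduced structure. Translation by $2\pi$ is unipotent on $V$, so $Z$ is a (parabolic) \dfn{Springer fiber}. The circle $\R/2\pi\mathbb{Z}$ acts on $Z$ by translation.

\begin{thm}\label{thm:ring}
The variety $Z$ is irreducible of dimension $N$.
\begin{enumerate}
\item[(a)] It has a dense open subset isomorphic to $\C^N$, on which the circle acts linearly with weights $-a$ for $a\in A$.
\item[(b)] The degree $m$ part $\C[Z]_m$ of its homogeneous coordinate ring has a basis of monomials indexed by $\SPP^m(\lambda)$.
\item[(c)] The space $\C[Z]_m$ consists of the sections of a vector bundle on the Lagrangian Grassmannian $\LG(k,2k)$ whose fiber is the irreducible $\mathfrak{so}(2n+1)$-module of highest weight $(m/2)^n$. Its dimension is the product of the Weyl dimension polynomials of $\mathfrak{so}(2n+1)$ at $(m/2)^n$ and of $\mathfrak{sp}(2k)$ at $(m/2)^k$.
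\end{enumerate}
\end{thm}

Parts (b) and (c) together give~\eqref{eq:HL}, which we never assume. Hopkins and Lai~\cite[\S2.2.5]{HL} left open the problem of explaining their formula directly by representation theory. The closest earlier work is that of Okada~\cite{Ok}, who lifted~\eqref{eq:HL} to a character identity with the same two factors and proved it by evaluating Pfaffians. In our proof the factorization takes a few lines, and its cause is the vanishing of the Pontryagin classes of the tautological bundle on $\LG(k,2k)$.

\begin{thm}\label{thm:rotation}
The spaces $L\in Z$ whose Wronskian is proportional to $\sin^2(N\theta/2)$ are in bijection with $\SYT(\lambda)$, in such a way that $f(\theta)\mapsto f(\theta+2\pi/N)$ corresponds to promotion.
\end{thm}

Thus the multiset $A$ occurs in~\eqref{eq:HL} because it gives the roots of the Hilbert polynomial of $Z$, and in Theorem~\ref{thm:csp} because it gives the weights of the circle action on $Z$.

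The idea of realizing promotion by rotating the zeros of a Wronskian around a circle is due to Purbhoo~\cite{Pu2}, who used it to reprove Rhoades's theorem. In his setting, tableaux of a general shape label points of a Schubert variety. That variety singles out a point of the circle, so the rotational symmetry is lost unless the shape fills the whole rectangle or shifted staircase. The variety $Z$ is a rotation-invariant replacement for the Schubert variety of $\lambda$. To use it we need to know that a point of $Z$ is real whenever its Wronskian has $2N$ real zeros per period. We prove this by adapting the method with which Mukhin, Tarasov and Varchenko~\cite{MTV1,MTV2} proved the Shapiro conjecture.

Let us briefly recall the history of the problem. The shapes on which promotion behaves well are the rectangles, staircases, shifted trapezoids and shifted double staircases~\cite{Ha,HK}. Stanley~\cite[\S4]{St} asked whether Rhoades's theorem extends to the other shapes on this list. Hopkins~\cite{Ho} proposed that good dynamics and order polynomial product formulas go together, and that the roots of the order polynomial determine the sieving polynomial. This proposal led to the discovery of~\eqref{eq:HL}; see~\cite{HKP} for recent progress on its rowmotion counterpart. With Theorem~\ref{thm:csp}, Stanley's question is answered for every shifted shape on the list.

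Section~\ref{sec:background} collects the known results we use, and Section~\ref{sec:proof} contains the proofs.

\section{Background on promotion, spinors and Wronskians} \label{sec:background}

\subsection{Promotion}

We view a standard tableau as a saturated chain $\varnothing=\mu_0\subset\cdots\subset\mu_N=\lambda$ of strict partitions. An interval of length two in the lattice of strict partitions has one or two middle elements, and in the second case we call it a \dfn{diamond}. Promotion can be computed as follows~\cite{St}: for $j=1,\ldots,N-1$ in turn, if the two neighbors of the $j$th term of the current chain bound a diamond, replace that term by the other middle element. This gives the usual growth rule.

\begin{lemma}\label{lem:growth}
Let $T=(\mu_j)$ and $T'=(\mu'_j)$ lie in $\SYT(\lambda)$. Suppose that $\mu'_{j-1}\subset\mu_j$ for all $j$, and that $\mu'_j\ne\mu_j$ whenever $[\mu'_{j-1},\mu_{j+1}]$ is a diamond. Then $T'=\Pro(T)$.
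\end{lemma}

By taking level sets, we identify $\SPP^m(\lambda)$ with the set of multichains $\mu_1\subseteq\cdots\subseteq\mu_m\subseteq\lambda$. Their number is a polynomial in $m$ with leading term $\#\SYT(\lambda)\,m^N/N!$.

\subsection{The orthogonal Grassmannian}

Let $V$ be a nondegenerate orthogonal space of dimension $2r+1$, with a complete flag $V=F^0\supset\cdots\supset F^{2r+1}=0$ such that $(F^j)^\perp=F^{2r+1-j}$. Let $Y\coloneqq\OG(V)$. The \dfn{position} of $L\in Y$ is the strict partition whose parts are the $j\in\{1,\ldots,r\}$ with $L\cap F^{r+j}\neq L\cap F^{r+j+1}$. The points of position $\mu$ form an affine space $Y^\circ_\mu$ of codimension $|\mu|$. Its closure $Y_\mu$ consists of the points whose position contains $\mu$.

The spinor embedding $Y\subset\PP(\Sigma)$, where $\Sigma$ is the spin representation, sends $L$ to the line of a \dfn{pure spinor} $\ell$. There are linear coordinates $p_\mu$ on $\Sigma$ with the following standard properties~\cite{Ch,Se}.
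\begin{enumerate}
\item[(S1)] The coordinate $p_{\mu'}$ vanishes on $Y_\mu$ unless $\mu'\supseteq\mu$, and $Y_\mu^\circ=Y_\mu\cap\{p_\mu\ne0\}$.
\item[(S2)] An equivariant linear map $\mathrm{Sym}^2\Sigma\to\Lambda^rV$ sends $\ell^2$ to a generator of $\Lambda^rL$. Its composite with $\Lambda^rV\to\Lambda^r(V/F^r)\cong\C$ is a nonzero multiple of $p_\varnothing^2$.
\item[(S3)] If $[\kappa,\rho]$ is a diamond with middle elements $\alpha,\beta$, then on $Y_\kappa$ the product $p_\alpha p_\beta$ is a nonzero multiple of $p_\kappa p_\rho$. (This is the straightening law, whose other terms vanish on $Y_\kappa$.)
\item[(S4)] If the form and the flag are defined over $\R$, the $p_\mu$ can be chosen to have real ratios at the real points of $Y$.
\end{enumerate}

\subsection{Wronskians and the Gaudin model}

The \dfn{Wronskian} $\Wr(L)$ of an $r$-dimensional space $L$ of holomorphic functions is the Wronskian of a basis. It is defined up to a scalar and is not identically zero. If the nonzero elements of $L$ vanish at a point to the orders $o_1<\cdots<o_r$, then $\Wr(L)$ vanishes there to order $\sum o_j-\binom r2$.

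Suppose $\Wr(L)$ has a simple zero at $x=0$, so that the orders are $0,\ldots,r-2,r$. Let $\partial^r+a_1\partial^{r-1}+\cdots+a_r$ be the monic operator with kernel $L$, and write $a_j=R_j/x+C_j+O(x)$. We have $R_1=-1$, because $a_1=-\Wr'/\Wr$. Put $R_{r+1}\coloneqq0$, and call $h\coloneqq-R_2-C_1$ the \dfn{accessory parameter} of $L$ at this zero.

\begin{lemma}\label{lem:accessory}
We have $R_{j+1}=hR_j-C_j$ for $1\le j\le r$. Multiplying $L$ by a function $g$ with $g(0)\neq 0$ adds $g'(0)/g(0)$ to $h$. The substitution $x=ay(1+by+\cdots)$ changes $h$ to $ah+(2r-1)b$.
\end{lemma}

\begin{proof}
For $f\in L$, the coefficients of $x^{-1}$ and $x^0$ in the differential equation give
\[ \sum_{j=1}^rR_jf^{(r-j)}(0)=0,\qquad \sum_{j=1}^r(R_{j+1}+C_j)f^{(r-j)}(0)=0. \]
The vectors $(f(0),\ldots,f^{(r-1)}(0))$ fill a hyperplane, so these relations are proportional. The terms with $j=1$ show that the ratio is $h$.

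Next, take elements $x^{r-2}(1+ux+\cdots)$ and $x^r(1+vx+\cdots)$ of $L$, omitting the first if $r=1$. The first relation gives $R_2=(r-1)u$, and expanding the Wronskian gives $-2C_1=(r+1)v+(r-1)u$. Hence $2h=(r+1)v-(r-1)u$, and the two transformation rules follow.
\end{proof}

Let $e_{ab}$ be the standard basis of $\mathfrak{gl}(r)$. On a tensor product, $e^{(i)}_{ab}$ denotes its action on the $i$th factor, and $\Omega_{ij}\coloneqq\sum_{a,b}e^{(i)}_{ab}e^{(j)}_{ba}$. If both factors are $\C^r$, then $\Omega_{ij}$ swaps them.

\begin{thm}[{Mukhin--Tarasov--Varchenko~\cite[\S\S5--6]{MTV2}}]\label{thm:MTV}
Let $z_0,\ldots,z_p\in\C$ be distinct, and let $\eta,\eta^{0},\ldots,\eta^{p}$ be partitions with at most $r$ parts such that $|\eta|=\sum_j|\eta^{j}|$. Let $P\subset\C[z]$ be an $r$-dimensional space whose nonzero elements have degrees $\eta_a+r-a$ and vanish at $z_j$ to the orders $\eta^{j}_a+r-a$, for $1\le a\le r$. Then the tensor product of the irreducible $\mathfrak{gl}(r)$-modules of highest weights $\eta^0,\ldots,\eta^p$ contains a highest weight vector $\hat v\neq0$ of weight $\eta$ on which the coefficients of the row determinant
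\[ \operatorname{rdet}\Big(\delta_{ab}\,\partial_z-\sum_j\frac{e^{(j)}_{ba}}{z-z_j}\Big)_{1\le a,b\le r} \]
act as the coefficients of the monic differential operator with kernel $P$.
\end{thm}

Suppose that $\eta^i=(1)$. The coefficient of $\partial_z^{r-1}$ in the row determinant is $-\sum_j|\eta^j|/(z-z_j)$, and the residue at $z_i$ of the coefficient of $\partial_z^{r-2}$ is $\sum_{j\ne i}(|\eta^j|-\Omega_{ij})/(z_i-z_j)$. So the accessory parameter $\tilde h_i$ of $P$ at $z_i$ satisfies
\begin{equation}\label{eq:gaudin}
\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}\,\hat v=\tilde h_i\,\hat v.
\end{equation}

We will also use two general facts. A linear projection defined everywhere on a projective variety is a finite morphism. A holomorphic map from an analytic set of pure dimension $d$ to a $d$-dimensional manifold is open near any point that is isolated in its fiber~\cite[Chapter~3]{GR}.

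\section{Proof of the main results} \label{sec:proof}

\subsection{The variety $Z$ and its Wronski map} \label{sec:Z}

Let $D\coloneqq d/d\theta$. The space $V$ of Section~\ref{sec:intro} is the kernel of $\chi(D)$, where
\[ \chi(x)\coloneqq x\prod_{j=1}^n(x^2+j^2)\prod_{j=1}^k(x^2+j^2). \]
Since $\chi$ is odd, we may define
\[ \frac{\chi(x)+\chi(y)}{x+y}=\sum_{s,t}b_{st}x^sy^t,\qquad \langle f,g\rangle\coloneqq\sum_{s,t}b_{st}f^{(s)}g^{(t)}. \]
For $f,g\in V$ the derivative of $\langle f,g\rangle$ is $(\chi(D)f)g+f\chi(D)g=0$, so $\langle f,g\rangle$ is a number. This form is symmetric and defined over $\R$. It is invariant under translations and under the reflection $\iota\colon f(\theta)\mapsto f(-\theta)$.

We have $b_{st}=0$ for $s+t>2r$ and $b_{st}=(-1)^s$ for $s+t=2r$. Hence $\langle f,g\rangle=0$ if the orders of vanishing of $f$ and $g$ at some point add up to more than $2r$, and $\langle f,g\rangle\ne0$ if they add up to exactly $2r$. So the form is nondegenerate, and the spaces $F^j$ of functions vanishing to order at least $j$ at $\theta=0$ form a flag as in Section~\ref{sec:background}. We use this flag from now on. The \dfn{position of $L$ at $\theta$} is the position of the translate $\exp(\theta D)L$.

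Write $V=\bigoplus_j V_j$, where $V_j$ is the generalized eigenspace of $D$ for $\ii j$. Put $V_+\coloneqq\bigoplus_{j>0}V_j$ and $V_-\coloneqq\bigoplus_{j<0}V_j$; both are points of $Z$. The Jordan decomposition of $D$ in $\mathfrak{so}(V)$ is $D=S+\nu$, where $S$ acts on $V_j$ by $\ii j$, and $\nu(\theta z^j)=z^j$, $\nu(z^j)=0$. Since $\exp(2\pi D)=1+2\pi\nu$, we have
\[ Z=\{L\in Y:\nu L\subseteq L\}. \]

The image $E$ of $\nu$ is isotropic of dimension $2k$, and $E^\perp=\ker\nu$. As usual for nilpotents of square zero (see~\cite{PS}), $E$ carries the symplectic form $\omega(\nu f,\nu g)\coloneqq\langle\nu f,g\rangle$. The $\omega$-orthogonal of a subspace $U\subseteq E$ is $\nu(U^\perp)$. Let $\LG$ be the variety of Lagrangian subspaces of $E$, and let
\[ \widetilde Z\coloneqq\{(U,L)\in\LG\times Y:U\subseteq L\}. \]
This is a bundle over $\LG$ with fiber $\OG(U^\perp/U)$, where $\dim U^\perp/U=2n+1$.

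\begin{lemma}\label{lem:irreducible}
The image of $\widetilde Z$ in $Y$ is $Z$. In particular, $Z$ is irreducible.
\end{lemma}

\begin{proof}
If $(U,L)\in\widetilde Z$, then $\nu L\subseteq\nu(U^\perp)=U\subseteq L$. Conversely, let $L\in Z$. The nilpotent $\nu$ preserves $L^\perp$ and so kills the line $L^\perp/L$. The $\omega$-orthogonal of $L\cap E$ is therefore $\nu(L^\perp+\ker\nu)\subseteq L\cap E$. Thus $L\cap E$ contains a Lagrangian subspace.
\end{proof}

For $L\in Y$ with pure spinor $\ell$, define
\[ \tau_L(\theta)\coloneqq p_\varnothing(\exp(\theta D)\ell). \]
By (S2), $\Wr(L)$ is proportional to $\tau_L^2$. Suppose $L$ has position $\mu$ at $\theta_0$. No two orders of vanishing of $L$ add up to $2r$, so these orders are $r+j$ for the parts $j$ of $\mu$, and $r-j$ for the other $j\in\{1,\ldots,r\}$. Consequently
\begin{equation}\label{eq:order}
\tau_L\text{ vanishes at $\theta_0$ to order exactly }|\mu|.
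\end{equation}

The eigenvalues of $S$ on $\Sigma$ are of the form $\ii(N/2-j)$ with $0\le j\le N$. The eigenspace for $j=0$ is spanned by the pure spinor of $V_+$. If $L\in Z$ then $\nu\ell=0$, so
\[ e^{\ii N\theta/2}\,\tau_L(\theta)=c_0(\ell)z^N+c_1(\ell)z^{N-1}+\cdots+c_N(\ell), \]
where $c_j$ is the projection to the $j$th eigenspace followed by $p_\varnothing$. This polynomial in $z$ is nonzero, and it defines the \dfn{Wronski map} $\pi\colon Z\to\PP^N$. It is a linear projection, hence finite.

Since $\tau_{V_+}\ne0$, the linear form $c_0$ is nonzero. It is thus the extreme spinor coordinate that is nonzero exactly on $Y^+\coloneqq\{L\in Y:L\cap V_-=0\}$. So $Z^+\coloneqq Z\cap Y^+$ is the preimage under $\pi$ of the space $\C^N$ of monic polynomials of degree $N$.

Let $t\in\C^*$ act on $V_j$ by $t^j$. On $Z$, the element $t=e^{\ii a}$ acts as translation by $a$. We say that a function $\varphi$ on $Z^+$ has \dfn{degree} $j$ if $\varphi(tL)=t^{-j}\varphi(L)$. For example, $c_j/c_0$ has degree $j$.

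\begin{lemma}\label{lem:cell}
The variety $Z^+$ is an affine space with coordinates whose degrees are the elements of $A$. In particular, $\dim Z=N$.
\end{lemma}

\begin{proof}
Let $\mathfrak u\cong V_-\oplus\Lambda^2V_-$ be the nilradical of the stabilizer of $V_-$ in $\mathfrak{so}(V)$. The map $x\mapsto\exp(x)V_+$ is an isomorphism $\mathfrak u\to Y^+$. It is equivariant for the Levi subgroup $\mathrm{GL}(V_-)$, which contains $\C^*$ and $\exp(2\pi\nu)$. So $Z^+$ is the kernel of $\nu$ on $\mathfrak u$.

Write $V_-=(\C^2\otimes B)\oplus B'$, where $\nu$ acts by a Jordan block on $\C^2$, the space $B$ has weights $-1,\ldots,-k$, and $B'$ has weights $-k-1,\ldots,-n$. Since
\[ \Lambda^2(\C^2\otimes B)=(\mathrm{Sym}^2\C^2\otimes\Lambda^2B)\oplus(\Lambda^2\C^2\otimes\mathrm{Sym}^2B), \]
the kernel is $(B\oplus B')\oplus\Lambda^2(B\oplus B')\oplus\mathrm{Sym}^2B$. The first two summands give the degrees $i+j$ for $0\le i<j\le n$, and the last gives $i+j$ for $1\le i\le j\le k$. Together these form $A$.
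\end{proof}

Let $Z_\mu\coloneqq Z\cap Y_\mu$, with its reduced structure. By~\eqref{eq:order}, $\pi$ maps $Z_\mu$ into the linear space $\PP^{N-|\mu|}$ of polynomials divisible by $(z-1)^{|\mu|}$.

\begin{lemma}\label{lem:strata}
If $Z_\mu$ is nonempty, then it has pure dimension $N-|\mu|$, the map $Z_\mu\to\PP^{N-|\mu|}$ is open, and $p_\mu$ does not vanish identically on any component of $Z_\mu$. Moreover, $Z_\lambda$ is nonempty.
\end{lemma}

\begin{proof}
Every component has dimension at least $N-|\mu|$ because $Y$ is smooth, and at most $N-|\mu|$ because $\pi$ is finite. Openness follows. By (S1), the zero set of $p_\mu$ in $Z_\mu$ is a union of sets $Z_{\mu'}$ of smaller dimension.

For the last claim, let $U\coloneqq\Span\{\sin\theta,\ldots,\sin k\theta\}\subseteq E$. The reflection $\iota$ preserves $\langle\,,\rangle$ and anticommutes with $\nu$, so it changes the sign of $\omega$. It acts on $U$ by $-1$, so $U$ is Lagrangian. The orders of vanishing of $U$ at $0$ are $1,3,\ldots,2k-1$. Hence those of $U^\perp$ are all of $0,\ldots,2r$ except $2r-1,2r-3,\ldots,2r-2k+1$. It follows that
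\[ L\coloneqq U\oplus(U^\perp\cap F^{r+1}) \]
is isotropic of dimension $k+n$, and that the parts of its position are all of $1,\ldots,r$ except $r-1,r-3,\ldots,r-2k+1$. These are the parts of $\lambda$. Finally, $L\in Z$ by Lemma~\ref{lem:irreducible}.
\end{proof}

\subsection{Plane partitions and the coordinate ring}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Lemmas~\ref{lem:irreducible} and~\ref{lem:cell} give the first assertion and part (a). For the rest we bound $\dim\C[Z]_m$ from both sides.

The lower bound is the usual induction of standard monomial theory~\cite{Se}. Let $I\coloneqq\{\mu:Z_\mu\neq\emptyset\}$, a set that contains every $\mu\subseteq\lambda$. We claim that for $\mu\in I$, the monomials
\begin{equation}\label{eq:monomials}
p_{\mu_1}\cdots p_{\mu_m},\qquad\mu\subseteq\mu_1\subseteq\cdots\subseteq\mu_m\in I,
\end{equation}
are linearly independent on $Z_\mu$. This is clear for $m=0$. Given a nontrivial relation, let $\alpha$ be maximal among the $\mu_1$ that occur in it. On $Z_\alpha$ only the terms with $\mu_1=\alpha$ survive, by (S1). By Lemma~\ref{lem:strata} we may cancel $p_\alpha$. This leaves a nontrivial relation of degree $m-1$ on $Z_\alpha$, which is impossible by induction.

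For the upper bound, note that $\C[Z]_m$ injects into $H^0(\widetilde Z,\cO(m))$. Let $\cV_m$ be the direct image of $\cO(m)$ on $\LG$. By (S2), $\cO(1)$ restricts to the spinor line bundle on each fiber $\OG(U^\perp/U)$. By the Borel--Weil--Bott theorem, $\cV_m$ is a vector bundle whose fiber is the irreducible $\mathfrak{so}(2n+1)$-module of highest weight $(m/2)^n$, and the higher direct images vanish. Let $o_m(x_1,\ldots,x_n)$ be the character of this module.

The space $H\coloneqq E+\Span\{z^{k+1},\ldots,z^n\}$ is a point of $Y$ that contains every $U\in\LG$. So the orthogonal bundle $U^\perp/U$ on $\LG$ has the maximal isotropic subbundle
\[ G\coloneqq H/U\cong U^*\oplus\cO^{\,n-k}, \]
and $G^\perp/G$ is trivial. Its structure group therefore reduces to the stabilizer $Q\subset\mathrm{SO}(2n+1)$ of a point of $\OG(\C^{2n+1})$. Let $Q$ act on the line bundle $\cO(m)$ of $\OG(\C^{2n+1})$ so that it acts trivially over this point. The associated line bundle on $\widetilde Z$ is $\cO(m)$, since the two agree on the fibers and are both trivial along the section $U\mapsto(U,H)$. Hence $\cV_m$ is associated with a $Q$-module whose character, for the Levi subgroup $\mathrm{GL}(n)$, is
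\begin{equation}\label{eq:macdonald}
(x_1\cdots x_n)^{m/2}\,o_m(x_1,\ldots,x_n)=\sum_{\eta\subseteq(m^n)}s_\eta(x_1,\ldots,x_n).
\end{equation}
The equality is Macdonald's identity~\cite[Example~I.5.16]{Mac}. So $\cV_m$ has a filtration whose quotients are the Schur functors $\mathbb S_\eta G$, one for each $\eta\subseteq(m^n)$.

By the branching rule for general linear groups, $\mathbb S_\eta G$ is the direct sum of the $\mathbb S_{\eta^{(k)}}U^*$ over all interlacing sequences $\eta=\eta^{(n)},\eta^{(n-1)},\ldots,\eta^{(k)}$, where $\eta^{(j)}$ has $j$ nonnegative entries. The bundle $\mathbb S_{\eta^{(k)}}U^*$ has no higher cohomology, and its sections form the irreducible $\mathfrak{sp}(2k)$-module of highest weight $\eta^{(k)}$. The dimension of this module is the number of interlacing arrays of nonnegative integers with top row $\eta^{(k)}$ and row lengths $k,k,k-1,k-1,\ldots,1,1$; see~\cite{Pr}. Altogether we are counting interlacing arrays with entries in $\{0,\ldots,m\}$ and row lengths
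\[ n,\ n-1,\ \ldots,\ k+1,\ k,\ k,\ k-1,\ k-1,\ \ldots,\ 1,\ 1. \]
These are the elements of $\SPP^m(\lambda)$, read by diagonals (compare~\cite{Ok}). Thus $\cV_m$ has no higher cohomology, and $\dim H^0(\LG,\cV_m)=\#\SPP^m(\lambda)$.

Comparing the two bounds, we find that $\C[Z]_m=H^0(\LG,\cV_m)$, that the monomials~\eqref{eq:monomials} with $\mu=\varnothing$ are a basis, and, from $m=1$, that
\begin{equation}\label{eq:support}
Z_\mu\ne\emptyset\quad\Longleftrightarrow\quad\mu\subseteq\lambda.
\end{equation}

It remains to factor the dimension. Let $y_1,\ldots,y_k$ be the Chern roots of $U^*$. By~\eqref{eq:macdonald},
\[ \operatorname{ch}\cV_m=e^{m(y_1+\cdots+y_k)/2}\;o_m(e^{y_1},\ldots,e^{y_k},1,\ldots,1). \]
By Weyl symmetry, the second factor is a symmetric power series in $y_1^2,\ldots,y_k^2$. The exact sequence $0\to U\to E\to U^*\to0$ gives $\prod_j(1-y_j^2)=1$, so this factor equals its constant term $o_m(1,\ldots,1)$. The Hirzebruch--Riemann--Roch theorem now gives
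\[ \dim\C[Z]_m=o_m(1,\ldots,1)\cdot\int_{\LG}e^{t(y_1+\cdots+y_k)}\operatorname{td}(\LG)\,\Big|_{t=m/2}. \]
The integral is a polynomial in $t$, and for integers $t\ge0$ it is the dimension of the $\mathfrak{sp}(2k)$-module of highest weight $(t^k)$. This proves (c). Explicitly, the two Weyl dimension polynomials are
\[ \prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1}\qquad\text{and}\qquad\prod_{1\le i\le j\le k}\frac{2t+i+j}{i+j}. \qedhere \]
\end{proof}

\subsection{Reality}

A space of functions of $\theta$ is \dfn{real} if it has a basis of functions that are real on $\R$. We first prove a reality statement for an auxiliary family of spaces, and then obtain the points of $Z$ as limits. For spaces of polynomials times exponentials, statements of this kind appear in~\cite{MTV3}.

Let $c\in\C$, and consider spaces
\begin{equation}\label{eq:family}
L=L_1+e^{c\theta}L_2,
\end{equation}
where $L_1$ is spanned by one element of $z^a+\Span\{z^{-n},\ldots,z^0\}$ for each $1\le a\le n$, and $L_2$ is spanned by one element of $z^a+\Span\{z^{-k},\ldots,z^0\}$ for each $1\le a\le k$. There are $2N$ free coefficients. By multilinearity, every $r\times r$ minor of the matrix of derivatives of these $r$ functions is $e^{kc\theta}z^{-N}$ times a polynomial in $z$ of degree at most $2N$. The top coefficient of this polynomial comes only from the monomials $z^a$ and $e^{c\theta}z^a$ with $a>0$, and its constant term comes only from those with $a<0$. For the Wronskian, call this polynomial $w(z)$.

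\begin{prop}\label{prop:family}
If $c$ is real and nonzero, and $w$ has $2N$ distinct zeros on the unit circle, then the space~\eqref{eq:family} is real.
\end{prop}

\begin{proof}
For the moment let $c$ be arbitrary, and assume only that $w$ has $2N$ distinct nonzero zeros $z_i=e^{\ii\theta_i}$. Let $h_i$ be the accessory parameter of $L$ at $\theta_i$. Let $\Pi$ be the projection of $\C^r$ onto its first $k$ coordinates, and let $\Pi_i$ be its action on the $i$th factor of $(\C^r)^{\otimes2N}$. We claim that $h_i$ is an eigenvalue of
\begin{equation}\label{eq:K}
K_i\coloneqq c\,\Pi_i+\frac12\sum_{j\ne i}\Omega_{ij}\Big(\cot\frac{\theta_i-\theta_j}{2}-\ii(\Pi_i-\Pi_j)\Big).
\end{equation}

The determinant $\det(K_i-h_i)$ is a regular function on the variety of tuples $(c,L_1,L_2,z_1,\ldots,z_{2N})$ under consideration. This variety is an unramified cover of a Zariski open subset of $\C^{1+2N}$, so $c$ is nonconstant on each of its components. It is therefore enough to prove the claim for $c=\ii s$, where $s$ runs over all large integers.

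In that case $P\coloneqq z^nL$ is a space of polynomials in $z$, and Lemma~\ref{lem:accessory} shows that
\begin{equation}\label{eq:change}
h_i=\ii\,(z_i\tilde h_i+k-\tfrac12),
\end{equation}
where $\tilde h_i$ is the accessory parameter of $P$ at $z_i$ in the coordinate $z$. Because $w(0)\ne0$, Theorem~\ref{thm:MTV} applies to $P$ with
\[ z_0=0,\qquad\eta^0=((s-k)^k),\qquad\eta^1=\cdots=\eta^{2N}=(1),\qquad\eta=((s+1)^k,(n+1)^n). \]
Let $v_0$ be the highest weight vector of the $0$th factor, and let $v_0\otimes v$ be the component of $\hat v$ along it. As for any highest weight vector in a tensor product, $v\ne0$.

Split the indices into the blocks $\{1,\ldots,k\}$ and $\{k+1,\ldots,r\}$. For $a\ne b$, the vector $e^{(0)}_{ab}\hat v$ has no component along $v_0$ unless $a\le k<b$. Hence $v$ is a highest weight vector for $\mathfrak{gl}(k)\oplus\mathfrak{gl}(n)$. Its weight $((k+1)^k,(n+1)^n)$ is constant on each block, so $e_{ab}v=0$ for all $a\ne b$ in the same block. Now apply to $v$ the sum of $e^{(i)}_{ba}\sum_{j\geq1}e^{(j)}_{ab}$ over all $a,b$ in a common block. The result is $((k+1)\Pi_i+(n+1)(1-\Pi_i))v$, and the terms with $j=i$ contribute $(k\Pi_i+n(1-\Pi_i))v$. Therefore
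\begin{equation}\label{eq:levi}
\sum_{j\ne 0,i}\Omega_{ij}\big(\Pi_i\Pi_j+(1-\Pi_i)(1-\Pi_j)\big)v=v.
\end{equation}
For $a\le k<b$ we have $e^{(0)}_{ab}\hat v=-\sum_{j\ge1}e^{(j)}_{ab}\hat v$. So the component of $\Omega_{0i}\hat v$ along $v_0$ is
\[ (s-k)\Pi_iv-k(1-\Pi_i)v-\sum_{j\ne0,i}\Omega_{ij}\Pi_i(1-\Pi_j)v, \]
and~\eqref{eq:gaudin} gives
\[ z_i\tilde h_i\,v=(s\Pi_i-k)v+\sum_{j\ne0,i}\Omega_{ij}\Big(\frac{z_i}{z_i-z_j}-\Pi_i(1-\Pi_j)\Big)v. \]
The expression in the large parentheses equals
\[ -\frac{\ii}{2}\cot\frac{\theta_i-\theta_j}{2}-\frac12(\Pi_i-\Pi_j)+\frac12\big(\Pi_i\Pi_j+(1-\Pi_i)(1-\Pi_j)\big). \]
With~\eqref{eq:change} and~\eqref{eq:levi}, this yields $K_iv=h_iv$ and proves the claim.

Now let $c$ and all the $\theta_i$ be real. The swap $\Omega_{ij}$ anticommutes with $\Pi_i-\Pi_j$, so $K_i$ is Hermitian. Hence every $h_i$ is real.

Let $D^r+a_1D^{r-1}+\cdots+a_r$ be the monic operator with kernel $L$. Each $a_j$ is a ratio of minors, so it is a rational function of $z$ that is regular at $0$ and $\infty$ and has at most simple poles at the $z_i$. Thus
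\[ a_j=\gamma_j+\frac12\sum_iR_{j,i}\cot\frac{\theta-\theta_i}{2}, \]
where $R_{j,i}$ is the residue at $\theta_i$ and $\gamma_j$ is the average of the values at $z=0$ and $z=\infty$. At these two points the polynomial $x^r+\sum_ja_jx^{r-j}$ becomes $\prod_{a=1}^n(x\pm\ii a)\prod_{a=1}^k(x-c\pm\ii a)$. The two values are complex conjugate, so $\gamma_j$ is real.

We have $R_{1,i}=-1$. If all the $R_{j,i}$ are real for some $j$, then $a_j$ is real on $\R$, and Lemma~\ref{lem:accessory} shows that all the $R_{j+1,i}$ are real. By induction the operator has real coefficients, and so $L$ is real.
\end{proof}

\begin{prop}\label{prop:real}
Let $L\in Z$, and suppose that the polynomial $\pi(L)$ has $N$ zeros on the unit circle, counted with multiplicity. Then $L$ is real. If the zeros are distinct, then $\pi$ is a local isomorphism at $L$.
\end{prop}

\begin{proof}
Let $\xi\in\C^{2N}$ record a choice of
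\[ u_a\in z^a+\Span\{z^{-k},\ldots,z^0\},\quad g_a\in\Span\{z^{-n},\ldots,z^0\},\quad f_b\in z^b+\Span\{z^{-n},\ldots,z^0\} \]
for $1\le a\le k<b\le n$. Define
\[ L(\xi,c)\coloneqq\Span\Big\{e^{c\theta}u_a,\ \ \frac{e^{c\theta}-1}{c}\,u_a+g_a,\ \ f_b\Big\}, \]
where the fraction means $\theta$ when $c=0$. For $c\ne0$ this is a space of the form~\eqref{eq:family}, with $L_1=\Span\{u_a-cg_a,f_b\}$ and $L_2=\Span\{u_a\}$. So the Wronskian of the displayed basis is $e^{kc\theta}z^{-N}$ times a polynomial of degree at most $2N$, whose top coefficient does not depend on $\xi$. By continuity the same holds at $c=0$, and taking $\xi=0$ shows that the top coefficient is nonzero there. For $c$ near $0$, let $w_{\xi,c}$ be this polynomial made monic.

The spaces $L(\xi,0)$ are distinct $r$-dimensional subspaces of $V\oplus\C\theta$. On the Grassmannian of such subspaces, the Wronskian is a linear projection in Pl\"ucker coordinates and so has finite fibers. Hence the holomorphic map $(\xi,c)\mapsto(w_{\xi,c},c)$ is open near every point with $c=0$.

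The given $L$ lies in $Z^+$. Isotropic vectors of $V_0\oplus V_-$ lie in $V_-$, so $L$ is the graph of a linear map $V_+\to V_0\oplus V_-$. This map commutes with $\nu$, which means that $L=L(\xi,0)$ for some $\xi$. All zeros of $w_{\xi,0}=\pi(L)^2$ lie on the unit circle. By openness, $(\xi,0)$ is a limit of points $(\xi',c)$ for which $c$ is real and nonzero and $w_{\xi',c}$ has distinct zeros on the circle. These spaces $L(\xi',c)$ are real by Proposition~\ref{prop:family}, and hence so is $L$.

The last assertion is an instance of the principle that a map with only real fibers is unramified~\cite{KS}; we include the argument. The variety $Z$ is defined over $\R$, and it is smooth at the real point $L$ by Lemma~\ref{lem:cell}. Choose real local coordinates $x=(x_1,\ldots,x_N)$ centered at $L$. On the target, use as coordinates the displacements of the $N$ zeros of $\tau$ in the variable $\theta$. Then $\pi$ becomes a finite germ $\phi\colon(\C^N,0)\to(\C^N,0)$. Simple real zeros of a real function stay real under real perturbations, so together with the first assertion we get $\phi^{-1}(\R^N)=\R^N$. The trace
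\[ y\longmapsto\sum_{x\in\phi^{-1}(y)}(x_1^2+\cdots+x_N^2), \]
taken with multiplicities, is holomorphic, nonnegative on $\R^N$, and zero at $0$. So it is $O(|y|^2)$. Hence $|x|=O(|\phi(x)|)$ for real $x$, and the derivative of $\phi$ at $0$ is invertible.
\end{proof}

\subsection{Promotion as rotation}

We label points of $Z$ by letting zeros of the Wronskian collide, in the manner of Purbhoo~\cite{Pu1} and Speyer~\cite{Sp}. Let
\[ \cC\coloneqq\{(t_j)_{j\in\mathbb Z}:t_j\in\R,\ t_j\le t_{j+1},\ t_{j+N}=t_j+2\pi\}, \]
and let $\cC^\circ$ be the subset where all inequalities are strict. A \dfn{branch} is a continuous map $\sigma\colon\cC\to Z$ such that $\pi(\sigma(t))=\prod_{j=1}^N(z-e^{\ii t_j})$ for all $t$.

By Theorem~\ref{thm:ring}(b), the degree of $Z$, and hence of $\pi$, is $\#\SYT(\lambda)$. By Proposition~\ref{prop:real}, $\pi$ pulls back to a covering of the convex set $\cC^\circ$ with this many sheets. Each sheet extends continuously to $\cC$, since $\pi$ is proper with finite fibers and small balls meet $\cC^\circ$ in connected sets. So there are exactly $\#\SYT(\lambda)$ branches, and for $t\in\cC^\circ$ exactly one of them passes through each point of the fiber over $t$.

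Fix a branch $\sigma$. For $0<j-i\le N$, let $\cC(i,j)$ be the convex set of $t\in\cC$ with
\[ t_i<t_{i+1}=\cdots=t_j<t_{j+1}. \]
For such $t$, the position of $\sigma(t)$ at $t_j$ has size $j-i$, by~\eqref{eq:order}. Positions can only grow under limits, so this position does not depend on $t$. Call it $\gamma(i,j)$, and set $\gamma(i,i)\coloneqq\varnothing$. For the same reason, $\gamma(i,j)$ is contained in $\gamma(i-1,j)$ and in $\gamma(i,j+1)$ when $j-i<N$. By~\eqref{eq:support} and the translation invariance of $Z$, we have $\gamma(i,i+N)=\lambda$. Thus
\[ T(\sigma)\coloneqq\big(\gamma(0,0)\subset\gamma(0,1)\subset\cdots\subset\gamma(0,N)\big) \]
is a standard tableau of shape $\lambda$.

\begin{lemma}\label{lem:bijection}
The map $\sigma\mapsto T(\sigma)$ is a bijection from the set of branches to $\SYT(\lambda)$.
\end{lemma}

\begin{proof}
It suffices to prove surjectivity. Let $(\mu_j)\in\SYT(\lambda)$. For $j=N,\ldots,0$ we construct a point $t^{(j)}\in\cC$ with $t_1=\cdots=t_j=0<t_{j+1}<\cdots<t_N<2\pi$, and a point $L^{(j)}\in Z_{\mu_j}$ over it.

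Start with any $L^{(N)}\in Z_\lambda$. Given $t^{(j)}$ and $L^{(j)}$, obtain $t^{(j-1)}$ by slightly increasing $t_j$. Since $L^{(j)}\in Z_{\mu_{j-1}}$, the openness in Lemma~\ref{lem:strata} provides a point $L^{(j-1)}\in Z_{\mu_{j-1}}$ over $t^{(j-1)}$ that is close to $L^{(j)}$. There are finitely many branches and each is continuous. So if the step is small enough, every branch with $\sigma(t^{(j-1)})=L^{(j-1)}$ also has $\sigma(t^{(j)})=L^{(j)}$.

As $t^{(0)}\in\cC^\circ$, some branch passes through $L^{(0)}$, and hence through every $L^{(j)}$. For this branch $\gamma(0,j)$ contains $\mu_j$ and has the same size, so $T(\sigma)=(\mu_j)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $0\le j-i\le N-2$, and put $\kappa\coloneqq\gamma(i,j)$ and $\rho\coloneqq\gamma(i-1,j+1)$. If $[\kappa,\rho]$ is a diamond, then $\gamma(i-1,j)\ne\gamma(i,j+1)$.
\end{lemma}

\begin{proof}
Suppose both equal $\alpha$. No diamond begins at $\varnothing$, so $j>i$. Choose $t\in\cC(i-1,j+1)$ with $t_i=\cdots=t_{j+1}=0$. For small $a,b\ge0$, move $t_i$ to $-a$ and $t_{j+1}$ to $b$, and let $L_{a,b}$ be the value of $\sigma$ at the resulting point. Its position at $0$ is $\kappa$ if $a,b>0$, is $\alpha$ if exactly one of $a,b$ is zero, and is $\rho$ if both are.

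Normalize pure spinors near $L_{0,0}$ by $p_\rho=1$, and let $y(a,b)\coloneqq p_\alpha(L_{a,b})$. This function is continuous, and it is real by Proposition~\ref{prop:real} and (S4). By (S1) and (S3) it is nonzero for $a,b>0$. So it does not take both signs for small $a,b\ge0$.

On the other hand, consider $\tau_L$ for $L\in Y_\alpha$. By~\eqref{eq:order}, its coefficient of $\theta^{|\alpha|}$ is a linear form in $\ell$ that vanishes nowhere on $Y_\alpha^\circ$. Its ratio to $p_\alpha$ is an invertible regular function on an affine space, hence a constant $C\ne0$. So on $Y_\alpha$ we have
\[ \tau_L(\theta)=\theta^{|\alpha|}\big(Cp_\alpha(L)+\theta\,\psi(\theta,L)\big) \]
with $\psi$ continuous, and $\psi_0\coloneqq\psi(0,L_{0,0})$ is nonzero by~\eqref{eq:order}. Now $\tau_{L_{a,0}}$ vanishes at $-a$, and $\tau_{L_{0,b}}$ vanishes at $b$. Therefore
\[ \lim_{a\to0^+}\frac{y(a,0)}{a}=\frac{\psi_0}{C},\qquad\lim_{b\to0^+}\frac{y(0,b)}{b}=-\frac{\psi_0}{C}. \]
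So $y$ takes both signs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
For a branch $\sigma$, define a branch $\sigma^+$ by $\sigma^+((t_j)_j)\coloneqq\sigma((t_{j-1})_j)$. The $j$th term of $T(\sigma^+)$ is $\gamma(1,j+1)$. Lemmas~\ref{lem:growth} and~\ref{lem:local} give $T(\sigma^+)=\Pro(T(\sigma))$.

Let $t^*_j\coloneqq2\pi j/N$. The spaces in the theorem form the fiber $\pi^{-1}(z^N-1)$, and $\sigma\mapsto\sigma(t^*)$ is a bijection from the branches to this fiber. Combining it with Lemma~\ref{lem:bijection} gives the required bijection with $\SYT(\lambda)$. By uniqueness of path lifting, subtracting $a$ from every $t^*_j$ changes $\sigma(t^*)$ to $\exp(aD)\sigma(t^*)$. Taking $a=2\pi/N$ gives $\sigma^+(t^*)=\exp(2\pi D/N)\sigma(t^*)$.
\end{proof}

\subsection{Cyclic sieving}

The last step is a trace computation of the kind used by Springer~\cite{Spr} and by Reiner, Stanton and White~\cite{RSW}.

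\begin{proof}[Proof of Theorem~\ref{thm:csp}]
By Lemma~\ref{lem:cell}, the ring $\mathcal R$ of regular functions on $Z^+$ is a polynomial ring with generators of degrees $a\in A$. The coefficients $\bar c_j\coloneqq c_j/c_0$ have degrees $1,\ldots,N$. They form a homogeneous system of parameters, because $\pi$ is finite. So $\mathcal R$ is a free module over $\C[\bar c_1,\ldots,\bar c_N]$ with a homogeneous basis. Comparing Hilbert series shows that $X(q)$ is the generating function of this basis by degree. In particular, $X(q)$ is a polynomial with nonnegative integer coefficients.

The same elements form a vector space basis of $\mathcal R/(\bar c_1,\ldots,\bar c_{N-1},\bar c_N+1)$, the coordinate ring of the fiber $\pi^{-1}(z^N-1)$. An $N$th root of unity $\zeta\in\C^*$ preserves this fiber, and it acts on the functions of degree $j$ by $\zeta^j$. Its trace on the coordinate ring is therefore $X(\zeta)$. The fiber is reduced by Proposition~\ref{prop:real}, so this trace is the number of points fixed by $\zeta$. For $\zeta=e^{2\pi\ii d/N}$, Theorem~\ref{thm:rotation} identifies these points with the tableaux fixed by $\Pro^d$.
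\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbits}]
At a primitive $d$th root of unity $\zeta$, the polynomial $X(q)$ vanishes to order $\delta\coloneqq N/d-\#\{a\in A:d\mid a\}$. Let $u$ and $v$ be the residues of $n$ and $k+1$ modulo $d$, chosen in $(-d/2,d/2]$. There are $(n^2-u^2)/d$ pairs $(i,j)\in\{1,\ldots,n\}^2$ with $d\mid i+j-1$. The number of these with $i=j$ is $(n-u)/d$ if $d$ is odd, and $0$ if $d$ is even. The second part of $A$ is $\{i+j-1:1\le i<j\le k+1\}$, which is counted in the same way. We obtain
\[ 2d\,\delta=\begin{cases}u(u+1)+v(v-1)&\text{if $d$ is odd,}\\ n-k-1+u^2+v^2&\text{if $d$ is even.}\end{cases} \]
For $k\le n-2$, this vanishes exactly under the stated conditions.

Suppose $\delta=0$. The fixed locus of $\zeta$ in $Z^+$ is an affine space of dimension $N/d$, with coordinates whose degrees are the multiples of $d$ in $A$. It maps finitely onto the space of monic polynomials in $z^d$ of degree $N/d$. The degree of this map is $d\cdot2d\cdots N\big/\prod_{a\in A,\,d\mid a}a$. Its fiber over $z^N-1$ is a subscheme of a finite reduced scheme, so this degree is the number of fixed points.
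\end{proof}

\begin{remark}
Hopkins's conjecture also concerns some posets that are not shifted shapes, such as the unshifted staircases, and we have not treated those here. Our count of the symmetric tableaux is not bijective, and we do not know a direct construction of the tableaux in Corollary~\ref{cor:orbits}.
\end{remark}

\end{document}
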